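# The Backoff from the Optimal Error Exponent Region in Active Sequential Multi-Hypothesis Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu and Wang characterized the region of the $M(M-1)$ individual error exponents in active sequential testing with randomly available sources and expected budgets, assuming bounded log-likelihood ratios. We first determine this region for arbitrary distributions. We then study the *backoff*: the expected time, beyond $L$, needed to reach error probabilities $\exp(-Le_{m|\theta})$ at a boundary point $e$ with positive entries. Assuming finite variances and finitely many budgets, we characterize the coefficient of $\sqrt L$ at every such point and give a finite criterion for it to vanish. The backoff is bounded at smooth boundary points. In general it is of order $L^{1/2}$, of order $L^{1/4}$, or $O(L^{1/8})$. The growth exponents that occur are exactly $[0,\frac18]\cup\{\frac14,\frac12\}$.

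## I. Introduction

A decision maker who may choose among data sources can aim its measurements at the hypothesis it currently favors [2]. Hsu and Wang [1] determined what this freedom achieves when each type of error is counted separately. Their region of exponents is a product of $M$ convex sets, one for each declared hypothesis, and tradeoffs occur inside each factor.

Two questions remain. First, the theorem in [1] assumes bounded log-likelihood ratios (LLRs), which excludes even Gaussian observations. Second, it does not say how fast the region can be approached. With expected time $T$, the logarithms of the error probabilities guaranteed in [1] miss their first-order values by an amount that is in general of order $T(\log T)^{-1/4}$.

We address both questions in the model of [1].

1. Theorem 2 gives the region with no assumption on the distributions.
2. Theorem 3 gives the second-order region at every positive boundary point, through a Gaussian control problem.
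3. Theorem 4 attaches to each such point an integer *depth*, computed by linear programming. Depth one gives backoff of order $L^{1/2}$, depth two gives order $L^{1/4}$, and infinite depth gives a bounded backoff.
4. Proposition 1 shows that depth three already produces every exponent in $(0,\frac18]$.

The last two results disprove the natural guess, suggested by the single-source theory, that the backoff is either bounded or of square-root order.

The proofs reduce testing to steering the vector of LLRs into an orthant. A fluctuation costs nothing on average if a change of selection frequencies can undo it. However, the samples used for that correction fluctuate too, and this creates the smaller orders.

### Literature review

First-order optimality for active tests goes back to Chernoff [2] and was developed in [3], [4]. Weak moment conditions have been treated for anomaly identification; see [5] and its references.

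For a single source, Lorden [6] proved near-optimality of multi-hypothesis likelihood ratio tests. Dragalin, Tartakovsky and Veeravalli [7] expanded the expected sample size and found constant or square-root corrections. Li and Tan [8] found the constant backoff for two hypotheses, and Liu and Song [9] obtained second-order expansions in sequential multiple testing.

The closest work with a choice of experiments is by Keener [10] and by Lalley and Lorden [11]. It concerns second-order efficiency for the Bayes risk and the associated control of a random walk. The first-passage viewpoint comes from this line of work, and we claim no novelty for bounded or square-root corrections as such. To our knowledge, the treatment of all positive boundary points under individual error constraints and budgets is new, as are the depth criterion and the intermediate orders.

Several of our tools have precedents. Control problems with Gaussian noise describe refined asymptotics in feedback coding [12] and in degenerate restless bandits [13]. We use retransmission as in [14], and repeated correction of an allocation in the spirit of [15]. The depth resembles the number of facial reduction steps in [16].

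### Organization of this paper

Section II gives the model. Section III presents the phenomena in Chernoff's setup, and Section IV states the general results. Sections V and VI prove achievability and the converses. Section VII proves Proposition 1, and Section VIII concludes. Four lemmas are proved in the Appendix.

### Notations

Vector inequalities and positive parts are taken coordinatewise. We write $\mathbf 1$ for the all-one vector, $u_\theta$ for a unit vector, and $|\cdot|$ for the Euclidean norm. Constants $C$ may change between occurrences. They never depend on $L$ or on the small parameter $\eta$. The symbol $o_P$ means little-$o$ in probability.

## II. Problem Formulation

### A. Statistical model

There are $M\ge2$ hypotheses and $n$ sources with standard Borel alphabets. In slot $t$, a set $Z_t\in\mathcal Z$ of available sources is revealed. These sets are i.i.d., with $\mathbb P(Z_t=z)=\alpha_z>0$ under every hypothesis.

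The decision maker selects a set $A_t$ from a family $\mathcal A$ containing $\emptyset$, and observes the sources in $A_t\cap Z_t$. Given the past and $(A_t,Z_t)=(a,z)$, the observation has a known law $P^{a,z}_\theta$ under hypothesis $\theta$.

### B. Action taking, stopping time, and inference

A test selects $A_t$ using the past and $Z_t$, stops at a time $\tau$, and declares $\phi$. Private randomization is allowed. We put $\pi_{m|\theta}=\mathbb P_\theta(\phi=m)$.

An *experiment* is a map $s:\mathcal Z\to\mathcal A$. Performing it means taking the action $s(Z_t)$. Its outcome, which includes $Z_t$, has a law $P^s_\theta$. Every test can be viewed as choosing an experiment before $Z_t$ is revealed, by drawing in advance the action it would take for each $z$. Let $N_s$ count the uses of $s$ up to time $\tau$.

### C. Budget constraints, error exponents, and backoff

Let $B^\theta_j$ be the expected number of observations of source $j$ under $\theta$. The constraints at horizon $T$ are $\mathbb E_\theta\tau\le T$ and $b_i(B^\theta)\le r_iT$, for all $\theta$ and all $i$ in a countable set $\mathcal I$. Here the $b_i$ are nonnegative linear functions and $r_i\ge0$. Define

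$$c^0_s=1,\qquad c^i_s=\frac1{r_i}\sum_z\alpha_z\,b_i(\mathbf 1_{s(z)\cap z})\quad(i\in\mathcal I),$$

with $0/0=0$. An experiment with $\sup_ic^i_s=\infty$ can never be used. Let $\mathcal S$ be the finite set of the other experiments. For an *allocation* $\beta\in\mathbb R_+^{\mathcal S}$, put $\|\beta\|=\sup_{i\in\mathcal I\cup\{0\}}c^i\cdot\beta$. The constraints become

$$\|\mathbb E_\theta N\|\le T\quad\text{for all }\theta. \tag{1}$$

As in [1], a tuple $e=\{e_{m|\theta}\}$ is *achievable* if tests satisfying (1) have vanishing error probabilities and $\liminf_T T^{-1}\log(1/\pi_{m|\theta})\ge e_{m|\theta}$ for all $m\neq\theta$.

When $m$ is fixed, we work under $\mathbb P_m$ and index vectors by $\theta\ne m$. We then write $e$ for the row $\{e_{m|\theta}\}_\theta$. Let $\ell_s=\{\log(dP^s_m/dP^s_\theta)\}_\theta$ be the LLR vector of experiment $s$. Its mean is $D_s=\{D(P^s_m\|P^s_\theta)\}_\theta$ and its covariance is $V_s$. Put $D\beta=\sum_s\beta_sD_s$, and let $S_t$ be the sum of the LLR vectors up to time $t$.

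Two hypotheses are *distinguishable* if their laws differ for some $s\in\mathcal S$. All results except Theorem 2 use the following assumption.

**Assumption 1.** Every pair of hypotheses is distinguishable, $\mathcal I$ is finite, and $\mathbb E_m|\ell_s|^2<\infty$ for all $m$ and $s\in\mathcal S$.

For a tuple $e$ with positive entries, let $\Psi_m=\min\{\|\beta\|:\beta\geq0,\ D\beta\ge e\}$. We call $e$ a *boundary target* if $\max_m\Psi_m=1$, and we call $m$ *binding* if $\Psi_m=1$. Every positive tuple is a multiple of a boundary target.

Let $T^*(x)$ be the infimum of the horizons at which a test achieves $\pi_{m|\theta}\le\exp(-x_{m|\theta})$ for all $m\ne\theta$. The *backoff* is

$$\Delta(L)=T^*(Le)-L.$$

## III. Main Results in Chernoff's Setup

In Chernoff's setup all sources are available, at most one is observed per slot, and there are no budgets. The experiments are the sources and the idle action, and $\|\beta\|=\sum_s\beta_s$.

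Fix a binding $m$. Let $\Lambda$ be the set of outer normals at $e$ to the $m$-th factor of the region, scaled so that $\lambda\cdot e=1$. Heuristically, a shortfall $w$ in the LLR vector costs $\max_{\lambda\in\Lambda}\lambda\cdot w$ additional slots. On a facet this cost is linear, so fluctuations average out. At a corner it is convex, and fluctuations of size $\sqrt L$ can cost order $\sqrt L$. The next example shows that the choice of sources can remove part of that cost.

**Example 1.** Let $M=4$. Each source emits independent bits, all fair under hypothesis 0. Each alternative gives certain bits a fixed bias, with $D(\text{fair}\|\text{biased})=\delta$.

- Source 1 emits four bits. Hypothesis 1 biases the first, hypothesis 2 the second, and hypothesis 3 the last two.
- Source 2 emits two bits. Hypotheses 1 and 2 bias the first, and hypothesis 3 the second.

For $m=0$ we have $D_1=\delta(1,1,2)$ and $D_2=\delta(1,1,1)$. Take $e=\delta(1,1,1)$ in row 0 and small positive entries in the other rows.

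Source 2 keeps the first two LLRs equal, but the third may lag by about $\sqrt L$. Using source 1 for about $\sqrt L$ slots repairs the lag without slowing the first two LLRs. It does, however, separate them by about $L^{1/4}$. Theorem 4 shows that this loss is unavoidable: $\Delta(L)\asymp L^{1/4}$.

**Theorem 1 (Possible orders in Chernoff's setup).** *At every boundary target, exactly one of the following holds:*

$$\Delta(L)\asymp L^{1/2},\qquad \Delta(L)\asymp L^{1/4},\qquad \Delta(L)=O(L^{1/8}).$$

*If $M\le4$, the backoff is bounded in the third case. As the model and target vary, $\limsup_L\log(2+|\Delta(L)|)/\log L$ takes exactly the values in $[0,\frac18]\cup\{\frac14,\frac12\}$.*

Theorem 1 follows from Theorem 4, Remark 3, and the next proposition.

**Proposition 1.** *For every $\gamma\in(0,\frac18]$, there is an instance of Chernoff's setup with three Gaussian sources and $M\le7$, and a boundary target, such that $\Delta(L)=L^{\gamma+o(1)}$.*

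## IV. Main Results in the General Setup

### A. The region for arbitrary distributions

Let $\Theta^{\rm fin}_m$ be the set of $\theta\neq m$ such that $D(P^s_m\|P^s_\theta)<\infty$ for all $s\in\mathcal S$.

**Theorem 2 (The region without assumptions).** *If some pair of hypotheses is not distinguishable, no tuple is achievable. Otherwise, $e\in[0,\infty]^{M(M-1)}$ is achievable if and only if, for each $m$, there is an allocation $\beta^m$ with $\|\beta^m\|\le1$ and*

$$e_{m|\theta}\le\sum_s\beta^m_sD(P^s_m\|P^s_\theta)\qquad\text{for all }\theta\in\Theta_m^{\rm fin}.$$

For finite divergences this is the region of [1]. To see this, add idle slots until $\sum_s\beta_s=1$, and put $\beta_{a,z}=\alpha_z\sum_{s:s(z)=a}\beta_s$. A usable infinite divergence makes the corresponding exponent unconstrained, at no cost to the others.

### B. The second-order region

Fix a boundary target and a binding $m$. A *price* is a vector $c$ in the convex hull of the $c^i$, including $c^0$. Define

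$$\Lambda(c)=\{\lambda\ge0:\ \lambda\cdot e=1,\ \lambda\cdot D_s\le c_s\ \ \forall s\},\qquad \Phi_c(w)=\max_{\lambda\in\Lambda(c)}\lambda\cdot w.$$

Let $\mathcal M$ be the set of prices with $\Lambda(c)\ne\emptyset$. These are the optimal dual prices for $\Psi_m$. Put

$$\mathcal P=\{\beta\ge0:\ D\beta\ge e,\ \ c\cdot\beta=1\ \ \forall c\in\mathcal M\}.$$

A point of $\mathcal P$ need not satisfy $\|\beta\|\le1$. This matters because the budgets hold only in expectation.

**Definition 1.** A *Gaussian design* proceeds in stages. In each stage it uses the past and private randomness to choose an experiment $s$ and a duration $t\geq0$, and it observes a fresh $\mathcal N(0,tV_s)$ vector. The number of stages has finite mean. Let $\beta_s$ be the total duration given to $s$, and let $Y$ be the sum of all observations. The design is *admissible* if $\beta\in\mathcal P$ almost surely and $\|\mathbb E\beta\|\le1$. Put

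$$\kappa_m(g)=\inf_{\text{admissible designs}}\ \max_{c\in\mathcal M}\ \mathbb E\,\Phi_c(g-Y).$$

**Theorem 3 (The second-order region).** *For every boundary target $e$ and every real tuple $g$ with rows $g_m$,*

$$T^*(Le+\sqrt L\,g)=L+\sqrt L\max_{m\text{ binding}}\kappa_m(g_m)+o(\sqrt L).$$

Note that $\kappa_m(g+te)=\kappa_m(g)+t$. Hence tests satisfying (1) can achieve

$$\log(1/\pi_{m|\theta})\ge Te_{m|\theta}+\sqrt T\,g_{m|\theta}-o(\sqrt T)\quad\text{for all }m\neq\theta$$

if and only if $\kappa_m(g_m)\le0$ for every binding $m$. The second-order region is again a product over $m$.

**Remark 1 (A closed form).** Suppose $\sum_s\beta_sV_s$ equals one matrix $V$ throughout $\mathcal P$, as happens when $\mathcal P$ is a single point. The process $\exp(\mathrm i\,w\cdot Y+\frac12w^{\mathsf T}\sum_s\beta_sV_sw)$, evaluated along the stages, is then a bounded martingale. So $Y\sim\mathcal N(0,V)$ for every admissible design, and $\kappa_m$ is an explicit Gaussian expectation. With one source, this gives an expected Gaussian maximum, as in [7].

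### C. The order of the backoff

Put $\mathcal P_1=\mathcal P$. Given $\mathcal P_j$, define the following objects.

- $\mathcal S_j$ is the union of the supports of the points of $\mathcal P_j$.
- $H_j$ is the span of the $D_s$ with $s\in\mathcal S_j$, together with the $u_\theta$ for which $(D\beta)_\theta>e_\theta$ for some $\beta\in\mathcal P_j$.
- $\mathcal Q_j=\{s\in\mathcal S_j:\ell_s\in H_j\text{ almost surely}\}$.
- $\mathcal P_{j+1}$ is the set of points of $\mathcal P_j$ supported on $\mathcal Q_j$.

Informally, $H_j$ contains the shortfalls that can be repaired within $\mathcal P_j$. The set $\mathcal Q_j$ contains the experiments that cause only such shortfalls.

**Definition 2.** The *depth* $k_m\in\{1,2,\dots,\infty\}$ is the number of $j$ for which $\mathcal P_j$ contains a point with $\|\beta\|\le1$. The depth $k$ of the target is the minimum of $k_m$ over binding $m$.

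**Theorem 4 (The order of the backoff).** *At every boundary target, $\Delta(L)\ge-C$, and*

$$\Delta(L)\ \begin{cases}\asymp L^{1/2},&k=1,\\ \asymp L^{1/4},&k=2,\\ =O(L^{2^{-k}}),&3\le k<\infty,\\ =O(1),&k=\infty.\end{cases}$$

**Remark 2.** Put $H_0=\mathbb R^{M-1}$. If $H_j=H_{j-1}$, the sequence $\mathcal P_j$ is constant from $j$ onward. A finite depth $k_m$ therefore forces $H_0\supsetneq\dots\supsetneq H_{k_m}\ni e$, so $k_m\le M-2$. Thus Theorem 4 determines the order completely when $M\le4$.

It also does so for any $M$ if no nonzero $\ell_s$ is confined to a proper subspace. In that case each $k_m$ is $1$ or $\infty$.

**Remark 3.** In Example 1, $H_1=\{w:w_1=w_2\}$, the set $\mathcal P_2$ uses only source 2, $H_2=\mathbb R\mathbf 1$, and $\mathcal P_3=\emptyset$. So $k=2$. With source 1 alone and the row $\delta(1,1,2)$, we get $k=1$.

If the $m$-th factor of the region has a unique supporting hyperplane at $e$, then $H_1=H_0$ by (9) below, and $k_m=\infty$. In particular, the backoff is always bounded when $M=2$.

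### D. Overview of the proposed test

Fix $m$. A *passage policy to $x$* is a sampling rule with a stopping time such that $\mathbb E\tau<\infty$ and $S_\tau\ge x$ almost surely under $\mathbb P_m$. Write $W=S_\tau-DN$. Wald's identities give $\mathbb EW=0$ and $\mathbb E|W|^2\le C\,\mathbb E\tau$. For every event $A$ determined at a finite stopping time $\tau$,

$$\mathbb E_m[\exp(-S_{\tau,\theta})\mathbf 1_A]\le\mathbb P_\theta(A). \tag{2}$$

To *top up by $w$* means to cycle through $\mathcal S$ until the new LLR vectors sum to at least $w$.

**Lemma 1.** *Topping up by $w$ takes at most $C(1+|w^+|)$ slots on average.*

**Lemma 2.** *Let $x=Le+\sqrt L\,g$, with $L$ large.*

*(a) For each $m$, a test with horizon $T$ and errors at most $\exp(-x_{m'|\theta})$ yields a passage policy to row $m$ of $x$ with $\|\mathbb EN\|\le T+C$.*

*(b) Suppose each row of $x$ has a passage policy with $\|\mathbb EN\|\le T=O(L)$. Then $T^*(x)\le T+C\log L$.*

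*(c) In (b), suppose each policy surely draws at least $C_0\log L$ samples from every experiment in a fixed set $\mathcal R_m$ with $\sum_{s\in\mathcal R_m}D_s>0$ in all coordinates. If the constant $C_0$ is large enough, then $T^*(x)\le T+C$.*

The test in (b) and (c) identifies a candidate by Chernoff's rule and then runs that candidate's passage policy. So it suffices to study one row at a time.

If $D\beta\ge e$, the *one-batch policy* draws $\lceil L\beta_s\rceil$ samples from each $s$ and then tops up. It has $\mathbb EN=L\beta+O(\sqrt L)$. This handles every nonbinding row, and it meets the condition in (c).

For binding rows we use two facts from linear programming.

**Fact 1** (Goldman and Tucker [17]). A solvable linear program has primal and dual solutions for which exactly one inequality in each complementary pair is strict.

**Fact 2** (Hoffman [18]). For each matrix $A$ there is a constant $C$ with the following property. Whenever $\{y:Ay\le b\}$ is nonempty, its distance from any $y_0$ is at most $C|(Ay_0-b)^+|$.

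Apply Fact 1 to $\Psi_m$. We obtain $\beta^*\in\mathcal P$ with $\|\beta^*\|=1$, a price $c^*\in\mathcal M$, and $\lambda^*\in\Lambda(c^*)$ such that

$$\mathcal S_1=\{s:\beta_s^*>0\}=\{s:\lambda^*\cdot D_s=c_s^*\},\qquad \Theta_1:=\{\theta:(D\beta^*)_\theta=e_\theta\}=\{\theta:\lambda_\theta^*>0\}.$$

By complementary slackness,

$$\begin{aligned}\mathcal P&=\{\beta\ge0:D\beta\ge e,\ c^*\cdot\beta=1\}\\&=\{\beta\ge0:\operatorname{supp}\beta\subseteq\mathcal S_1,\ D\beta\ge e\text{ with equality on }\Theta_1\}.\end{aligned} \tag{3}$$

Thus $\beta^*$ lies in the relative interior of $\mathcal P$. Suppose $\beta',\bar\beta\in\mathcal P$, $0<\varepsilon<1$ and $|\beta'-\bar\beta|\le\varepsilon/C$. Then $\beta''=\beta^*+\frac{1-\varepsilon}{\varepsilon}(\bar\beta-\beta')$ satisfies

$$\beta''\in\mathcal P,\qquad\tfrac12\beta^*\le\beta''\le2\beta^*,\qquad(1-\varepsilon)\beta'+\varepsilon\beta''=(1-\varepsilon)\bar\beta+\varepsilon\beta^*. \tag{4}$$

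This lets us repair expected budgets on an event of small probability.

## V. Proof of Achievability

### A. Theorem 2

Fix a small $\epsilon>0$ and put $\tilde\beta^m=(1-2\epsilon)\beta^m+\epsilon\mathbf 1/\|\mathbf 1\|$. All entries of $\tilde\beta^m$ are positive. By distinguishability, we can choose finite positive numbers $x_{m|\theta}$ with

$$\min\{(1-2\epsilon)e_{m|\theta},\,1/\epsilon\}\le x_{m|\theta}<\sum_s\tilde\beta^m_sD(P_m^s\|P_\theta^s).$$

The test repeats the following round with fresh data.

1. Sample every experiment $\lceil\sqrt T\rceil$ times, and let $m$ be the maximum likelihood estimate.
2. Sample each $s$ another $\lfloor T\tilde\beta^m_s\rfloor$ times. Declare $m$ if, on these samples, its likelihood exceeds $\exp(Tx_{m|\theta})$ times that of $\theta$ for every $\theta\ne m$. Otherwise start a new round.

Under the true hypothesis, each LLR has an integrable negative part. The law of large numbers therefore applies, even when the mean is infinite. A round ends with the correct declaration with probability tending to one.

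The counts in a round have norm at most $(1-\epsilon)T+O(\sqrt T)$, so (1) holds for large $T$. Under $\theta$, a round declares $m$ with probability at most $\exp(-Tx_{m|\theta})$. Hence $\pi_{m|\theta}\le2\exp(-Tx_{m|\theta})$. Letting $\epsilon\to0$ slowly with $T$ completes the proof. ∎

### B. Theorem 3

Fix a binding $m$ and an admissible design $(\beta,Y)$. Put $\kappa'=\max_{c\in\mathcal M}\mathbb E\Phi_c(g-Y)$ and fix a small $\eta>0$. Constants in this subsection may depend on the design.

*1) A terminal correction.* Let $\mathcal I_1=\{i:c^i\cdot\beta^*=1\}$, and let $\mathcal K_1$ be the convex hull of the $c^i$ with $i\in\mathcal I_1$. It contains $\mathcal M$. Define

$$\mathcal Y(w)=\{y\in\mathbb R^{\mathcal S}:\ y_s\ge0\ \ (s\notin\mathcal S_1),\quad(Dy)_\theta\ge w_\theta\ \ (\theta\in\Theta_1)\}.$$

This set contains a large multiple of $\mathbf 1$. For $c\in\mathcal K_1$, complementary slackness with $\beta^*$ shows that the dual feasible set of $\min_{y\in\mathcal Y(w)}c\cdot y$ is $\Lambda(c)$. The minimum is therefore $\Phi_c(w)$ if $c\in\mathcal M$, and $-\infty$ otherwise.

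Consider Borel selections $y(w)\in\mathcal Y(w)$ of at most linear growth. Their means $\mathbb Ey(g-Y)$ form a convex set. For $c\in\mathcal M$, the minimizer of least norm is such a selection, by Fact 2. For $c\notin\mathcal M$, adding a recession direction makes $c\cdot\mathbb Ey$ arbitrarily negative. The minimax theorem, with $\mathcal K_1$ compact, gives one selection such that

$$c^i\cdot\mathbb Ey(g-Y)\le\kappa'+\eta\qquad(i\in\mathcal I_1). \tag{5}$$

*2) Simulating the design.* The central limit theorem holds here with convergence of second moments. So a centered sum of $j$ copies of $\ell_s$ can be coupled with $\sqrt j\,G$, where $G\sim\mathcal N(0,V_s)$, with mean square error $o(j)$.

Put $L'=(1-\eta)L$. When the design requests a stage $(s,t)$, draw $\lceil L't\rceil$ samples from $s$. Generate $G$ from them through the coupling, and report $\sqrt t\,G$ to the design. The design then has exactly its prescribed law.

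The coupling errors are martingale differences. For every $\epsilon>0$, each has conditional variance at most $\epsilon L't+C_\epsilon$. The total duration and the number of stages are integrable. Hence at the end

$$S\ge L'e+\sqrt{L'}\,Y+E,\qquad\mathbb E|E|=o(\sqrt L).$$

*3) Finishing.* On the event $|Y|\le L^{1/4}$, put $\nu=\eta L\beta^*+\sqrt L\,y(g-Y)$. For large $L$ we have $\nu\ge0$ and $D\nu\ge\eta Le+\sqrt L(g-Y)$. Outside $\Theta_1$, this uses the slack of $D\beta^*$. Off that event, put $\nu=\eta L\beta^*$.

Draw $\lceil\nu_s\rceil$ samples from each $s$, and top up to $Le+\sqrt L\,g$. The expected shortfall before the top-up is at most $C\sqrt{\eta L}+o(\sqrt L)$. Therefore

$$\mathbb EN=L\big((1-\eta)\mathbb E\beta+\eta\beta^*\big)+\sqrt L\,\mathbb Ey(g-Y)+O(\sqrt{\eta L})+o(\sqrt L).$$

For $i\in\mathcal I_1$, (5) gives $c^i\cdot\mathbb EN\le L+\sqrt L(\kappa'+C\sqrt\eta)$ for large $L$. The other constraints have slack of order $\eta L$. Apply Lemma 2(b), let $\eta\to0$, and optimize over designs. ∎

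### C. Theorem 4

Fix a binding $m$ and write $k$ for its depth. Choose $\bar\beta\in\mathcal P_k$ with $\|\bar\beta\|\le1$, where $\mathcal P_\infty$ denotes the eventual value of the sequence. Put $\delta_L=L^{2^{-k}}$, so that $\delta_L=1$ when $k=\infty$.

*1) Corrections at a linear price.* For finite $j$ with $1\le j\le k$, choose $\beta^j\in\mathcal P_j$ with maximal support and a maximal set of strict inequalities in $D\beta^j\ge e$. Every $v\in H_j$ can be written, linearly in $v$, as $v=Dy'-w$. Here $y'$ is supported on $\mathcal S_j$, and $w$ is supported on the coordinates with strict inequality.

With a large constant $A$, put $y_j(v)=y'+A|v|(\beta^j-\bar\beta)$. This vector is supported on $\mathcal S_j$, and $|y_j(v)|\le C|v|$. For $t\ge A|v|$,

$$t\bar\beta+y_j(v)\ge0,\qquad D\big(t\bar\beta+y_j(v)\big)\ge te+v,\qquad c^*\cdot y_j(v)=\lambda^*\cdot v. \tag{6}$$

The last identity uses $c^*\cdot\beta^j=c^*\cdot\bar\beta=1$ and $\lambda^*\cdot w=0$.

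*2) A staged policy.* First let $k<\infty$. For $s\in\mathcal S_1$, put $j(s)=\max\{j\le k:s\in\mathcal S_j\}$. Then $\ell_s\in H_{j(s)-1}$ almost surely.

Stage $i$ has scale $t_i=2^{-i}L$, and the last stage has scale in $[1,2)$. The policy keeps *debts* $v^j\in H_j$ for $0\le j<k$, initially zero. Write $|v|=\sum_j|v^j|$. At the start of stage $i$ it maintains

$$S+\textstyle\sum_jv^j\ge(L-2t_i)e.$$

Fix a small $\delta>0$. Stage $i$ has three steps.

1. If $|v|>\delta t_i$, call this an *overflow*: top up by $\sum_jv^j$ and clear all debts. Otherwise, top up by $v^0$ and clear that debt.
2. Put $\nu=t_i\bar\beta+\sum_{j\ge1}y_j(v^j)$. By (6), $0\le\nu\le Ct_i\mathbf 1$ and $D\nu\ge t_ie+\sum_jv^j$. Round each $\nu_s$ randomly to an adjacent integer with mean $\nu_s$, and draw that many samples.
3. Let $\xi_s$ be $\nu_sD_s$ minus the sum of the LLR vectors just drawn from $s$. The new debts are $v^{j-1}=\sum_{s:j(s)=j}\xi_s$.

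After the last stage, top up to $Le$.

If $k=\infty$, fix $j$ with $\mathcal P_j=\mathcal P_\infty$. Keep only the debt $v^j=\sum_s\xi_s$, which lies in $H_j$. There is then no debt $v^0$ to pay.

*3) Its cost.* Given the past, $\xi_s$ has mean zero and second moment at most $C\nu_s$. Let $v_i$ denote the debts entering stage $i$. Then $\mathbb E|v_i|\le C\sqrt{t_i}$.

Let $k$ be finite and $j(s)\le j<k$. Then $\bar\beta_s=0$, and only $y_1,\dots,y_j$ contribute to $\nu_s$. Jensen's inequality gives

$$\sum_{j'\le j-1}\mathbb E|v_{i+1}^{j'}|\le C\Big(\sum_{j'\le j}\mathbb E|v_i^{j'}|\Big)^{1/2}.$$

By downward induction on $j$, we get $\mathbb E|v_i^0|\le Ct_i^{2^{-k}}$. Paying the debts $v^0$ therefore costs $O(\delta_L)$ in total.

**Lemma 3.** *Let $X_1,X_2,\dots$ be i.i.d. centered vectors with finite variance, and let $A,\delta>0$. Let $a(t)$ be the supremum of $\mathbb E[|\xi|\mathbf 1\{|\xi|>\delta t\}]$ over $\xi=w+X_1+\dots+X_j$ with $|w|\le A$ and $j\le At$. Then $\sum_{i\ge0}a(2^it)\le C$, uniformly in $t\ge1$.*

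Apply Lemma 3 to each $\xi_s$, given the past and the rounding. This gives

$$\sum_i\mathbb E\big[|v_i|\mathbf 1\{|v_i|>\delta t_i\}\big]\le C. \tag{7}$$

So all overflows together cost $O(1)$. The final top-up also costs $O(1)$.

By (6), the batch of stage $i$ has price $t_i+\lambda^*\cdot\sum_{j\ge1}v_i^j$ without overflow, and $t_i$ with overflow. The debts have mean zero, so (7) bounds the sum of the expected extra terms. The mean count $\bar N$ of this policy therefore satisfies

$$c^*\cdot\bar N\le L+C\delta_L,\qquad|\bar N-L\bar\beta|\le C\sqrt L,\qquad D\bar N\ge Le.$$

*4) Meeting every budget.* By (3) and Fact 2, some $\beta'\in\mathcal P$ satisfies $|\bar N-L\beta'|\le C\delta_L$. Hence $|\beta'-\bar\beta|\le C/\sqrt L$. Take $\varepsilon$ to be a large multiple of $L^{-1/2}$, and define $\beta''$ by (4).

With probability $1-\varepsilon$ run the staged policy. Otherwise run the one-batch policy for $\beta''$. The mixture has

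$$\mathbb EN=L\big((1-\varepsilon)\bar\beta+\varepsilon\beta^*\big)+O(\delta_L),$$

so $\|\mathbb EN\|\le L+C\delta_L$. Both policies surely draw order $L$ samples from each experiment in the support of $\bar\beta$. Since $D\bar\beta\ge e>0$, Lemma 2(c) gives all the upper bounds. ∎

## VI. Proof of Converse

### A. Theorem 2

If $m$ and $\theta$ are not distinguishable, then $\pi_{m|\theta}=\pi_{m|m}$. The errors cannot all vanish in that case.

Otherwise, fix $m$ and $\theta\in\Theta^{\rm fin}_m$. By (2), $\mathbb E_m(-S_{\tau,\theta})^+\le1$. Combining (2) with Jensen's inequality and Wald's identity gives

$$\log\frac1{\pi_{m|\theta}}\le\log\frac1{\pi_{m|m}}+\frac{(D\,\mathbb E_mN)_\theta+1}{\pi_{m|m}}.$$

Divide by $T$, and pass to a subsequence along which $\mathbb E_mN/T$ converges. Its limit is the required $\beta^m$, because $\pi_{m|m}\to1$. ∎

### B. Theorem 3

Fix a binding $m$. By Lemma 2(a), it suffices to treat passage policies to $Le+\sqrt L\,g$ with $\|\mathbb EN\|\le L+C\sqrt L$. Put $\hat N=N/L$ and $\hat W=W/\sqrt L$. For $c\in\mathcal M$ and $\lambda\in\Lambda(c)$, every path satisfies

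$$c\cdot N\ge\lambda\cdot DN\ge L+\sqrt L\,\lambda\cdot(g-\hat W).$$

Hence

$$\|\mathbb EN\|\ge L+\sqrt L\max_{c\in\mathcal M}\mathbb E\Phi_c(g-\hat W). \tag{8}$$

The functions $\Phi_c$ are uniformly Lipschitz. It remains to construct, for small $\eta$ and large $L$, an admissible design with $\mathbb E|Y-\hat W|\le C\sqrt\eta$.

Let $\varrho$ be the distance from $\hat N$ to $\mathcal P$. The pathwise inequality for $(c^*,\lambda^*)$ and the bound on its mean give $\mathbb E|c^*\cdot\hat N-1|\le C/\sqrt L$. Also $\mathbb E|(e-D\hat N)^+|\le C/\sqrt L$. By (3) and Fact 2, $\mathbb E\varrho\le C/\sqrt L$.

*1) The design.* Put $a=\frac12\min_{s\in\mathcal S_1}\beta_s^*$ and $h=\lfloor a\eta L\rfloor$. For $s\in\mathcal S_1$, divide the samples of $s$ into blocks of length $h$. Independently across blocks, couple each centered block sum, divided by $\sqrt h$, with some $G\sim\mathcal N(0,V_s)$. The mean square error is $o(1)$.

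The design runs the policy internally. When the policy first needs a block of $s$, the design requests the stage $(s,(1-\eta)h/L)$. It rescales the observation to obtain $G$, and generates the block from its conditional law given $G$. It generates samples from experiments outside $\mathcal S_1$ privately.

Let $u$ be the vector of accumulated durations. The design *aborts* if the next stage would leave no point of $\mathcal P$ above $u$. When it aborts, or when the policy stops, it adds stages to reach the nearest $\beta\in\mathcal P$ with $\beta\ge u$.

*2) Its allocation.* Let $\beta'\in\mathcal P$ be nearest to $\hat N$. If $\varrho\le a\eta$, all requested durations satisfy $u\le(1-\eta)\beta'+\eta\beta^*\in\mathcal P$. So the abort probability is $o(1)$.

Fact 2 gives

$$|\beta-u|\le C\big(|(e-Du)^+|+|1-c^*\cdot u|\big).$$

This is always bounded, because $0\le c^*\cdot u\le1$. Without an abort it is at most $C(\eta+\varrho)$, because $u\ge(1-\eta)\beta'-\varrho\mathbf 1$. Thus $\mathbb E|\beta-u|\le C\eta$ for large $L$. Since $u\le\hat N+a\eta\mathbf 1$, we obtain $\|\mathbb E\beta\|\le1+C\eta$.

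*3) Its output.* Consider first the run with no abort rule. The sum of its Gaussian observations differs from $\hat W$ for four reasons.

- The unread parts of the last blocks contribute mean square at most $C\eta$.
- The samples outside $\mathcal S_1$ contribute mean square at most $C\,\mathbb E\varrho=o(1)$.
- The coupling errors form a martingale with mean square $o(1)$.
- The factor $\sqrt{1-\eta}$ contributes mean square at most $C\eta^2$.

All these sums, and their aborted versions, are bounded in $L^2$. So the abort event contributes $o(1)$ in $L^1$. The final added stages contribute mean square at most $C\eta$. Hence $\mathbb E|Y-\hat W|\le C\sqrt\eta$.

*4) Exact admissibility.* We have $\mathbb E\beta\in\mathcal P$. By Fact 2, it lies within $C\eta$ of some $\bar\beta\in\mathcal P$ with $\|\bar\beta\|\le1$. Apply (4) to $\mathbb E\beta$ and $\bar\beta$, with $\varepsilon$ a large multiple of $\eta$.

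With probability $\varepsilon$, replace the design by one with deterministic allocation $\beta''$. The resulting design is admissible, and $Y$ changes by $O(\eta)$ in $L^1$. Now (8) gives $\|\mathbb EN\|\ge L+\sqrt L(\kappa_m(g)-C\sqrt\eta)$. Let $\eta\to0$. ∎

### C. Theorem 4

The next lemma shows that noisy samples cannot be hidden by a clever stopping rule.

**Lemma 4.** *Let $U_0=0$, and let the increments of $U_t$ have laws chosen adaptively from a fixed finite list of centered, square-integrable laws. Let $\tau$ be an integrable stopping time. Let $R$ count the steps up to $\tau$ whose law is not a point mass. Then $\mathbb P(R\ge y)\le C\,\mathbb E|U_\tau|/\sqrt y$ for all $y>0$.*

Fix a binding $m$ and a passage policy to $Le$ with $\|\mathbb EN\|\le L+\Xi$. Define

$$\sigma=c^*\cdot N-L+\lambda^*\cdot W=\sum_s(c_s^*-\lambda^*\cdot D_s)N_s+\lambda^*\cdot(S_\tau-Le).$$

Then $\sigma\ge0$ and $\mathbb E\sigma\le\Xi$. In particular $\Xi\ge0$, and Lemma 2(a) gives $\Delta(L)\ge-C$.

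*1) Dual descriptions.* Put $\mathcal Q_0=\mathcal S$. For $j=1,2$, a nonempty $\mathcal P_j$ is the solution set of the program that minimizes $c^*\cdot\beta$ subject to $\beta\ge0$, $D\beta\ge e$ and $\operatorname{supp}\beta\subseteq\mathcal Q_{j-1}$. Its dual solution set is

$$\Lambda_j=\{\lambda\ge0:\ \lambda\cdot e=1,\ \lambda\cdot D_s\le c_s^*\ \ (s\in\mathcal Q_{j-1})\},$$

which contains $\lambda^*$. A strictly complementary dual solution stays in $\Lambda_j$ under small perturbations orthogonal to $H_j$. Therefore

$$H_j^\perp\subseteq\operatorname{span}(\Lambda_j-\lambda^*). \tag{9}$$

Let $\Pi_j$ denote the orthogonal projection onto $H_j^\perp$.

*2) Depth one.* For $\lambda\in\Lambda_1$ we have $(\lambda-\lambda^*)\cdot W\ge-\sigma$. The left side has mean zero, so its absolute mean is at most $2\Xi$. By (9), $\mathbb E|\Pi_1W|\le C\Xi$.

Let $R$ count the samples outside $\mathcal Q_1$. Those outside $\mathcal S_1$ number at most $C\sigma$. For $s\in\mathcal S_1\setminus\mathcal Q_1$, the vector $\Pi_1\ell_s$ is centered and not almost surely zero. Lemma 4 and Markov's inequality give

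$$\mathbb P(R\ge y)\le C\,\Xi/\sqrt y. \tag{10}$$

Suppose $\Xi=o(\sqrt L)$ along a sequence. The vectors $N/L$ are tight; let $\beta$ be a subsequential limit in law. Since $W/L\to0$, we have $D\beta\ge e$ almost surely, and so $c^*\cdot\beta\ge1$. Fatou's lemma gives $\|\mathbb E\beta\|\le1$, which forces $\beta\in\mathcal P$ almost surely.

By (10), $\beta$ is supported on $\mathcal Q_1$. Hence $\mathbb E\beta\in\mathcal P_2$, and $k_m\ge2$. This proves the lower bound at depth one.

*3) Depth two.* Suppose now that $\Xi=o(L^{1/4})$ along a sequence. By (10), $R=o_P(\sqrt L)$. For $\lambda\in\Lambda_2$,

$$(\lambda-\lambda^*)\cdot W\ge-\sigma-CR.$$

After division by $\sqrt L$, the left side is centered and bounded in $L^2$. Its negative part tends to zero in probability, hence in mean. So its absolute mean tends to zero, and (9) gives $\mathbb E|\Pi_2W|=o(\sqrt L)$.

By Lemma 4, the experiments in $\mathcal S_2\setminus\mathcal Q_2$ are used $o_P(L)$ times. The limit $\beta$ therefore lies in $\mathcal P_3$ almost surely, and so does $\mathbb E\beta$. Hence $k_m\ge3$. This proves the lower bound at depth two. ∎

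## VII. Proof of Proposition 1

### A. The model

Let $q\in\{2,3\}$, $d=q+3$ and $M=d+1$. Call the alternatives $3,\dots,d-1$ the *middle* ones. All observations are Gaussian with identity covariance and have mean zero under hypothesis 0. A mean $\mu$ then has divergence $|\mu|^2/2$.

- Under source 1, the $d$ alternative means are orthogonal, and $D_1=(1,1,2,\dots,2)$.
- Under source 2, $\mu_1=\mu_2$ and the middle means $\mu_\theta$ lie on the sphere of radius $\sqrt2$ in $\mathbb R^q$. The last mean is orthogonal to this space, and $D_2=(1,\dots,1,2)$.
- Under source 3, the first $d-1$ means coincide and the last is orthogonal to them. Here $D_3=\mathbf 1$.

Take $e=\mathbf 1$ in row 0 and small positive entries elsewhere. The sets $\mathcal S_1,\mathcal S_2,\mathcal S_3$ are $\{1,2,3\}$, $\{2,3\}$ and $\{3\}$, and the depth is three. By Lemma 2, it suffices to study passage policies for row 0. We may delete idle slots. In this section $S_\theta$ and $W_\theta$ denote coordinates.

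Let $B_j$ be minus the sum of the first $j$ samples of source 2, projected onto $\mathbb R^q$. Embed this walk in a standard Brownian motion. For a middle $\theta$, source 2 contributes $(\mu_\theta-\mu_1)\cdot B_{N_2}$ to $S_\theta-S_1$. Define the cone

$$\Gamma=\{w:(\mu_\theta-\mu_1)\cdot w\ge0\text{ for all middle }\theta\}.$$

For $\gamma<\frac18$, put $p=1-4\gamma\in(\frac12,1)$ and take $q=2$. The angle between the two chords $\mu_\theta-\mu_1$ can be any value in $(0,\pi)$. So we can make the complement of $\Gamma$ a wedge of opening $\pi/p$. In polar coordinates on that wedge, put $h=r^p\sin(p\varphi)$. Put $h=0$ on $\Gamma$.

For $\gamma=\frac18$, put $p=\frac12$ and take $q=3$. Place the middle means symmetrically on a small circle around $\mu_1$. If the circle is small enough, then $\Gamma\subseteq\{w:r(w)\le|w|/9\}$, where $r(w)$ is the distance to the axis through $\mu_1$. Put

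$$h(w)=\big(r(w)^{1/2}-\tfrac13|w|^{1/2}\big)^+.$$

Where $h>0$, its Laplacian is $\frac14(r^{-3/2}-|w|^{-3/2})\ge0$.

In both cases $h$ is nonnegative, subharmonic, homogeneous of degree $p$, and positive on an open cone. It is also Hölder continuous of order $p$ and vanishes on $\Gamma$. Hence $h\le C\operatorname{dist}(\cdot,\Gamma)^p$.

### B. Upper bound

For $\gamma=\frac18$, use Theorem 4. Otherwise, put $K=\lceil\sqrt L\log L\rceil$ and use the following policy.

1. Sample source 2 until the first $j\ge K$ with $B_j\in\Gamma$. Give up if this has not happened by $j=\lfloor L/2\rfloor$.
2. After giving up, sample source 1 exactly $K$ times.
3. Sample source 3 until $S_1\ge L$.
4. Top up to $L\mathbf 1$.

Every source has drift one in the first coordinate, and Gaussian overshoots have bounded mean. So steps 1–3 take $L+O(1)$ slots on average. Step 4 costs at most $C(1+\sum_\theta\mathbb E(S_1-S_\theta)^+)$.

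The difference $S_d-S_1$ has accumulated drift at least $K$. Each middle difference is nonnegative if the policy did not give up, and has accumulated drift $K$ otherwise. Gaussian tail bounds over $O(L)$ steps show that these coordinates contribute $o(1)$. The coordinate $\theta=2$ contributes at most $C\sqrt K\,\mathbb P(\text{give up})$.

Choose $v$ such that the ball of radius 2 around $v$ lies in $\Gamma$. Let $\tau_1$ be the time at which Brownian motion from the origin hits $\Gamma+v$. Spitzer [19] proved that the exit time from a planar wedge of opening $\omega$ has finite moments of all orders below $\pi/(2\omega)$. So $\tau_1$ has finite moments of all orders below $p/2$.

Put $a=\sqrt K\log L$. Except with superpolynomially small probability, $|B_K|\le a$ and $B$ oscillates by at most $a$ on each unit interval before $L$. Giving up then requires $B_{K+t}-B_K$ to avoid $\Gamma+av$ for all $t\le L/3$. By scaling and Markov's inequality,

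$$\mathbb P(\text{give up})\le L^{-p/4+o(1)}.$$

Thus $\Delta(L)\le L^{(1-p)/4+o(1)}$, as required.

### C. Lower bound

Consider passage policies with $\mathbb E\tau\le L+\Xi$. We may assume $1\le\Xi\le L^{1/8}$. In Section VI-C take $\lambda^*=(\frac12,\frac12,0,\dots,0)$. Then $\sigma=\frac12(S_1+S_2)-L$ and $R=N_1$. Moreover, $S_\theta-S_1\ge-2\sigma$ for all $\theta$.

*1) Source 2 must be used.* There is $\epsilon>0$ such that $\mathbb P(N_2\ge\epsilon\sqrt L)\ge\epsilon$ for all large $L$.

Otherwise $N_2=o_P(\sqrt L)$ along a sequence, and also $N_1=o_P(\sqrt L)$ by (10). We have $W_d-W_1\ge-2\sigma-N_1-N_2$. The argument for depth two then gives $\mathbb E|W_d-W_1|=o(\sqrt L)$. Every source is noisy in this direction, so Lemma 4 gives $\tau=o_P(L)$. This contradicts $\tau+W_1\ge L$.

*2) The distance to the cone is large on average.* Put $\varrho=\operatorname{dist}(B_{N_2},\Gamma)$ and $K=\lfloor\epsilon\sqrt L\rfloor$. By scaling, $K^{-p/2}\max_{j\le K}h(B_j)$ converges in law to $\max_{t\le1}h(B_t)$. This limit is positive almost surely, by Blumenthal's zero-one law.

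So, for some $\delta>0$, the maximum of $h(B_j)$ over $j\le N_2$ exceeds $\delta K^{p/2}$ with probability at least $\epsilon/2$. The stopped process $h(B_j)$ is a uniformly integrable submartingale. Doob's inequality gives

$$\mathbb E\varrho^p\ge C^{-1}\mathbb Eh(B_{N_2})\ge C^{-1}L^{p/4}. \tag{11}$$

*3) A large distance is costly.* Let $\Upsilon$ be the supremum over $j\geq0$ of the norm of the $j$-th centered LLR sum of source 1, minus $j$. It has finite mean. Source 3 does not affect the middle differences, so $\varrho\le C(\sigma+N_1+\Upsilon)$. By (10),

$$\mathbb P(\varrho\ge y)\le C\,\Xi/\sqrt y\qquad(y\ge1).$$

If $\tau>7L$, then either $\sigma>L$ or the first LLR coordinate is at most $3L$ at some time after $7L$. The latter event has exponentially small probability. Hence the event $\mathcal E=\{\varrho\le\sqrt L\log L\}$ has $\mathbb P(\mathcal E^c)\le C\Xi/L$.

Since $\mathbb E\varrho^2\le CL$, Hölder's inequality gives $\mathbb E[\varrho^p\mathbf 1_{\mathcal E^c}]\le C\Xi$. Integrating the tail bound on $\mathcal E$ gives

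$$\mathbb E\varrho^p\le C\Xi+C\Xi\int_1^{\sqrt L\log L}y^{p-3/2}\,dy\le\Xi\,L^{p/2-1/4+o(1)}.$$

Comparison with (11) yields $\Xi\ge L^{(1-p)/4-o(1)}$. Lemma 2(a) finishes the proof. ∎

## VIII. Conclusion

The optimal exponent region needs no regularity assumption. Under Assumption 1, we have characterized its second-order refinement at every positive boundary point, and found all possible growth exponents of the backoff.

Some questions remain open. For an individual model of finite depth at least three, Theorem 4 gives only an upper bound. Proposition 1 shows that the depth alone cannot determine the order there. We have not found the leading constant at depth two. Our refined results also exclude zero exponents and infinitely many budget constraints.

## Appendix

### A. Proof of Lemma 1

By distinguishability, the LLR of one cycle satisfies $\mathbb E_m\exp(-\ell_\theta/2)\le\rho<1$ for every $\theta\ne m$. The probability that $j$ cycles do not suffice is therefore at most $M\exp(|w^+|/2)\rho^j$. Take the minimum of this bound and one, and sum over $j$. ∎

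### B. Proof of Lemma 2

For (a), write $x_\theta=x_{m|\theta}$. By (2), $\mathbb E_m[\exp(x_\theta-S_{\tau,\theta})\mathbf 1\{\phi=m\}]\le1$ and $\mathbb E_m(-S_{\tau,\theta})^+\le1$. Hence

$$\mathbb E_m(x_\theta-S_{\tau,\theta})^+\le2+x_\theta\,\mathbb P_m(\phi\ne m)\le C.$$

Now top up, using Lemma 1.

For (c), append a top-up so that each policy reaches its row plus $\mathbf 1$. This costs $O(1)$. Put $K=\lceil C_0\log L\rceil$. The test works in independent rounds. In each round, every policy has its own i.i.d. sample stream for each experiment.

A round begins by repeating the following step. Compute the maximum likelihood estimate $m'$ from the data of the round. Then reveal one more sample from each stream of policy $m'$ indexed by $\mathcal R_{m'}$. Call this a *cycle* for $m'$. The first hypothesis to complete $K$ cycles is the *winner*.

Next run the winner's policy from the beginning of its streams, reusing the revealed samples, for at most $L^3$ steps. If it stops with its LLR vector above its raised target, declare the winner. Otherwise start a new round.

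Let $m$ be true and $m'\ne m$. A cycle for $m'$ has Bhattacharyya coefficient at most some fixed $\rho<1$ between $m'$ and $m$. Consider the square root of the likelihood ratio of $m'$ to $m$, multiplied by $\rho^{-j}$, where $j$ is the current number of cycles for $m'$. This process is a nonnegative supermartingale starting at one.

A further cycle for $m'$ requires the likelihood ratio to be at least one. So more than $j$ such cycles occur with probability at most $\rho^j$. The expected number of wrong cycles is thus $O(1)$. For large $C_0$, the winner is wrong with probability at most $L^{-4}$.

The samples revealed for the true $m$ are among those that its full policy would use. Hence the expected counts in a round are at most those of that policy plus $C\mathbf 1$. By Markov's inequality, the round declares correctly with probability $1-O(L^{-2})$. So (1) holds with horizon $T+C$.

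Under $\theta$, the streams of policy $m$ are still i.i.d. By (2), a round declares $m$ with probability at most $\exp(-x_{m|\theta}-1)$. The expected number of rounds is at most two, so $\pi_{m|\theta}\le\exp(-x_{m|\theta})$.

For (b), begin each policy with $K$ samples from every experiment, which the policy then ignores. Include those samples in the LLR only through the identification step. The argument for (c) applies with $\mathcal R_m=\mathcal S$, at an added cost of $O(\log L)$. ∎

### C. Proof of Lemma 3

We use the truncation method of Baum and Katz [20]. Split each $X_i$ at level $|X_i|=t$ and center both parts. This gives $\xi=\xi'+\xi''$, where $\xi'$ contains $w$ and the truncated parts. Then

$$|\xi|\mathbf 1\{|\xi|>\delta t\}\le2|\xi''|+C|\xi'|^4/t^3.$$

Expanding the fourth moment gives

$$a(t)\le C\Big(t\,\mathbb E\big[|X_1|\mathbf 1\{|X_1|>t\}\big]+t^{-2}\,\mathbb E\big[|X_1|^4\mathbf 1\{|X_1|\le t\}\big]+t^{-1}\Big).$$

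The sum over a dyadic sequence of scales $t\ge1$ is at most $C(1+\mathbb E|X_1|^2)$. ∎

### D. Proof of Lemma 4

We may take $y$ to be a positive integer. Put $f(w)=\sqrt{y+|w|^2}-\sqrt y$. This function is convex, satisfies $0\le f(w)\le|w|$, and has Hessian at least $y(y+|w|^2)^{-3/2}$ times the identity.

Choose $A$ so that every nondegenerate law in the list gives positive mass to $\{0<|\xi|\le A\}$. By Taylor's formula and convexity, such a step from a point with $|w|\le\sqrt y$ raises the mean of $f$ by at least $1/(C\sqrt y)$. No step lowers the mean. Therefore

$$\mathbb E|U_\tau|\ge\mathbb Ef(U_\tau)\ge C^{-1}\sqrt y\;\mathbb P\Big(R\ge y,\ \max_{t\le\tau}|U_t|\le\sqrt y\Big).$$

Doob's inequality gives $\mathbb P(\max_{t\le\tau}|U_t|>\sqrt y)\le\mathbb E|U_\tau|/\sqrt y$. Adding the two bounds proves the lemma. ∎
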